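\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\var}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Prescribed equidistribution for sequences of line bundles]
{Limits of powers of K\"ahler forms and prescribed equidistribution
for sequences of line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which currents arise as limit distributions of the common zeros
of random holomorphic sections of a sequence of positive line bundles on
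a projective manifold. We prove that the possible limits in each
codimension form a convex set, and that the limits in different
codimensions can be prescribed independently of one another. This set
contains a full neighborhood of every power of a K\"ahler form among the
smooth closed forms of the same class. On projective space it is the
closure of the effective cycles, while on other manifolds it can be
strictly smaller.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}\label{s0}

Let $(L,h)$ be a positive Hermitian line bundle on a compact complex
manifold $X$, with Chern form $\omega$. The normalized common zeros of
$m$ random sections of $L^p$ converge to $\omega^m$ as $p\to\infty$
\cite{SZ99,SZ08,DS06}. Coman, Lu, Ma and Marinescu \cite{CLMM} extended
this to sequences $(L_p,h_p)$ whose rescaled curvatures converge to a
K\"ahler form. In these theorems the limit in codimension one determines
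the limits in all other codimensions.

One motivation given in \cite{CLMM} is the problem of describing the
positive closed currents which are limits of analytic cycles. In
codimension one this is understood by the work of Demailly \cite{De82}
and Guedj \cite{Gu99}. In higher codimension Demailly's approximation
conjecture was disproved by Babaee and Huh \cite{BH17}, and zeros of
random sections are a main source of positive results \cite{CMN18}.
This leads to the inverse problem for equidistribution. If the metrics
$h_p$ are only required to be smooth and positively curved, which limits
occur, and how are the limits in different codimensions related?

In this paper we answer the second question on every projective manifold:
there is no relation. We answer the first question on projective space,
and we determine the basic structure of the set of limits in general.

Let $X$ be a connected projective manifold of dimension $n\geqslant2$,
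endowed with a K\"ahler form $\vartheta$. By an \emph{ample class} we mean
a K\"ahler class $\alpha$ which is a real linear combination of Chern
classes of holomorphic line bundles. For $1\leqslant m\leqslant n$ we set
\begin{equation}\label{0.1}
\begin{split}
\cP_m(\alpha)&=\overline{\{\gamma^m:\ \gamma\in\alpha\text{ K\"ahler}\}}\,,\\
\cP(\alpha)&=\overline{\{(\gamma,\gamma^2,\ldots,\gamma^n):\
\gamma\in\alpha\text{ K\"ahler}\}}\,,
\end{split}
\end{equation}
the closures being taken in the weak topology of currents. These sets are
compact. The set $\cP_1(\alpha)$ consists of all positive closed currents
in $\alpha$, by regularization \cite{BK07}, and $\cP_n(\alpha)$ consists
of all positive measures of mass $\int_X\alpha^n$, by Yau's theorem
\cite{Y78}. Our main result is the following.

\begin{thm}\label{T:main}
Let $\alpha$ be an ample class on a projective manifold $X$ of dimension
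$n$. Then
\begin{equation}\label{0.2}
\cP(\alpha)=\cP_1(\alpha)\times\cP_2(\alpha)\times\ldots\times\cP_n(\alpha).
\end{equation}
Moreover, each $\cP_m(\alpha)$ is convex and contains
$\gamma_1\wedge\ldots\wedge\gamma_m$ for all K\"ahler forms
$\gamma_1,\ldots,\gamma_m\in\alpha$.
\end{thm}

The Monge-Amp\`ere operator is not weakly continuous, as shown by Cegrell
\cite{Ce83} and Lelong \cite{Le83}. Formula \eqref{0.2} says that on a
projective manifold continuity fails completely, in all degrees at the
same time. By convexity and the Hahn-Banach theorem, a real
$(m,m)$-current $T$ belongs to $\cP_m(\alpha)$ if and only if
$\langle T,\phi\rangle\geqslant\inf_\gamma\int_X\gamma^m\wedge\phi$
for every smooth real $(n-m,n-m)$-form $\phi$.

We turn to random sections. Let $L_p$, $p\geqslant1$, be ample line
bundles with $H^0(X,L_p)\neq0$, and let $A_p>0$. We assume that for some
$a,\beta>0$,
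\begin{equation}\label{0.3}
A_p^{-1}c_1(L_p)=\alpha+O(A_p^{-a})\ \text{ in }H^{1,1}(X,\R),\qquad
\sum_{p=1}^\infty A_p^{-\beta}<+\infty.
\end{equation}
A smooth Hermitian metric $h_p$ on $L_p$ and the volume form
$\vartheta^n/n!$ define an inner product on $H^0(X,L_p)$. We denote by
$P_p$ its Bergman kernel function, by $\sigma_{p,m}$ the product of the
Fubini-Study probability measures on $(\P H^0(X,L_p))^m$, and we set
$\sigma_\infty=\prod_p\sigma_{p,n}$.

\begin{thm}\label{T:equi}
Assume \eqref{0.3}, and let $T_m$ be an $(m,m)$-current on $X$ for
$1\leqslant m\leqslant n$. The following are equivalent:

\smallskip

(i) $T_m\in\cP_m(\alpha)$ for every $m$.

\smallskip

(ii) There exist smooth positively curved metrics $h_p$ on $L_p$ such
that, for $\sigma_\infty$-a.e.\ sequence
$\{(s_{p1},\ldots,s_{pn})\}_{p\geqslant1}$,
\begin{equation}\label{0.4}
\frac{1}{A_p^m}\,[s_{p1}=0]\wedge\ldots\wedge[s_{pm}=0]\longrightarrow T_m\,,
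\quad m=1,\ldots,n.
\end{equation}

(iii) There exists one sequence $\{(s_{p1},\ldots,s_{pn})\}_{p\geqslant1}$,
with finite common zero sets for $p$ large, which satisfies \eqref{0.4}.

\smallskip

In (ii) one can arrange in addition that $A_p^{-n}P_p\,\vartheta^n\to T_n$.
\end{thm}

It remains to say what the sets $\cP_m(\alpha)$ contain when $1<m<n$.
In what follows, effective cycles have nonnegative real coefficients and
are identified with their currents of integration.

\begin{thm}\label{T:size}
Let $X$ be a projective manifold of dimension $n$ and let
$1\leqslant m\leqslant n$.

\smallskip

(i) Let $\omega$ be a K\"ahler form in an ample class $\alpha$. There
exists $\var>0$ such that $\cP_m(\alpha)$ contains every smooth closed
real $(m,m)$-form $S\in\alpha^m$ with $\|S-\omega^m\|_{\cC^1}<\var$.

\smallskip

(ii) Let $X\subset\P^N$ and $\alpha=c_1(\cO(1)|_X)$. If $W$ is an
effective cycle of codimension $m$ and degree $1$ in $\P^N$ whose
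components meet $X$ properly, then $W\cdot X\in\cP_m(\alpha)$.
For $X=\P^n$, the set $\cP_m(\alpha)$ is exactly the weak closure of the
effective cycles of codimension $m$ and degree $1$.

\smallskip

(iii) Assume that $n\geqslant3$ and that $X$ contains a smooth curve with
ample conormal bundle. Then for every ample line bundle $L$ the class
$c_1(L)^{n-1}$ contains an effective cycle which does not belong to
$\cP_{n-1}(c_1(L))$.
\end{thm}

For example, fix on $\P^3$ a positive closed $(1,1)$-current $T$ of mass
one, an algebraic curve $C$ and a probability measure $\mu$. There are
positively curved metrics on the bundles $\cO(p)$ for which, almost
surely, the zeros of one section converge to $T$, the common zeros of two
sections converge to $[C]/\deg C$, and those of three sections converge
to $\mu$. The hypothesis of (iii) is satisfied by a line on a general
quintic threefold. Assertion (ii) rests on an algebraic fact,
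Proposition \ref{P:cone}: every irreducible subvariety of $\P^N$, taken
with a suitable multiplicity, accounts for an arbitrarily large
proportion of the degree of some complete intersection.

These results fall short of a solution of the approximation problem for
currents. We do not obtain a geometric description of $\cP_m(\alpha)$ for
general $X$. In particular, we do not know whether every smooth positive
definite closed form in $\alpha^{n-1}$ belongs to $\cP_{n-1}(\alpha)$.
Our arguments also do not apply to K\"ahler classes outside the real
N\'eron-Severi space.

The method is to replace K\"ahler forms by complete intersections, and to
modify the equations so that the unwanted components carry a negligible
share of the degree. The equations used for convexity are a variant, with
high powers, of Schwartau's liaison addition \cite{Sc82,GM94}. Those used
in Proposition \ref{P:cone} refine Cayley's classical description of a
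space curve by a cone and a monoid.

Section \ref{s1} identifies $\cP(\alpha)$ with a set of limits of
complete intersections. Theorem \ref{T:main} is proved in Section
\ref{s2}, Theorem \ref{T:size} in Section \ref{s3}, and Theorem
\ref{T:equi} in Section \ref{s4}.

\section{Complete intersections and K\"ahler forms}\label{s1}

In this section we reduce the study of the sets \eqref{0.1} to algebraic
constructions. We set $dd^c=\frac{\sqrt{-1}}{\pi}\partial\overline\partial$.
The mass $\|R\|=\int_XR\wedge\vartheta^{n-m}$ of a positive closed
$(m,m)$-current depends only on its cohomology class. On sets of positive
currents of bounded mass the weak topology is metrizable and relatively
compact. We will often use the following remark:
\begin{equation}\label{e:mass}
R_i\geqslant R_i'\geqslant0\ \text{ and }\ \|R_i\|-\|R_i'\|\to0
\quad\Longrightarrow\quad R_i-R_i'\to0.
\end{equation}

\subsection{Change of the class}
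For $t>0$ we have $\cP_m(t\alpha)=t^m\cP_m(\alpha)$, and likewise for
$\cP(\alpha)$. The next lemma allows us to pass from rational to real
classes.

\begin{lemma}\label{L:class}
Let $\alpha_i\to\alpha$ be K\"ahler classes.

(i) Every K\"ahler form in $\alpha$ is a $\cC^\infty$ limit of K\"ahler
forms in $\alpha_i$.

(ii) Every weak limit of a sequence $T^i\in\cP(\alpha_i)$ belongs to
$\cP(\alpha)$. The same holds for $\cP_m$.
\end{lemma}

\begin{proof}
Let $\eta_i$ be the $\vartheta$-harmonic representative of
$\alpha_i-\alpha$. Then $\eta_i\to0$ in $\cC^\infty$, and (i) follows by
adding $\eta_i$. For (ii) we may assume that the components of $T^i$ are
the powers of a K\"ahler form $\gamma_i\in\alpha_i$. Fix a K\"ahler form
$\omega\in\alpha$ and choose $0<\delta_i\to0$ so that
$\kappa_i=\delta_i\omega-(1-\delta_i)\eta_i>0$ for $i$ large. The form
$\gamma_i'=(1-\delta_i)\gamma_i+\kappa_i$ is K\"ahler, lies in $\alpha$,
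and satisfies $(\gamma_i')^m\geqslant(1-\delta_i)^m\gamma_i^m$. Both sides
have mass tending to $\int_X\alpha^m\wedge\vartheta^{n-m}$. By
\eqref{e:mass}, $(\gamma_i')^m-\gamma_i^m\to0$ for every $m$.
\end{proof}

\subsection{Proper tuples of sections}
Let $L$ be an ample line bundle. We write $\cP(L)$ and $\cP_m(L)$ for the
sets associated with $c_1(L)$. A tuple $s=(s_1,\ldots,s_m)$, with
$m\leqslant n$ and $s_j\in H^0(X,L^{k_j})$, is called \emph{proper} if its
common zero set $Z(s)$ has pure codimension $m$. In this case
$(s_1,\ldots,s_j)$ is proper for all $j\leqslant m$. Indeed, a component
of $Z(s_1,\ldots,s_j)$ of dimension greater than $n-j$ would meet the
remaining $m-j$ ample divisors in a set of dimension greater than $n-m$.
We set
\begin{equation}\label{e:cyc}
[s_1,\ldots,s_j]=[s_1=0]\wedge\ldots\wedge[s_j=0],\qquad
\langle s\rangle_j=\frac{[s_1,\ldots,s_j]}{k_1\cdots k_j}\in c_1(L)^j.
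\end{equation}
The current $[s_1,\ldots,s_j]$ is the cycle of the subscheme defined by
$s_1,\ldots,s_j$ \cite[\S2]{De93}, so it depends only on the ideal which
they generate. It is defined on any open set where the zero set has the
expected codimension.

Replacing a section by one of its powers does not change
$\langle s\rangle_j$. We may therefore give all sections under
consideration the same degree $k$, with $L^k$ very ample. If the bundles
$L^{k_j}$ are very ample, the proper tuples form a dense Zariski open
subset of $\prod_jH^0(X,L^{k_j})$. Every proper tuple extends to a proper
$n$-tuple.

We recall two standard facts. The first is the continuity of proper
intersections \cite[\S12]{Ch89}. If proper $m$-tuples $s^t$ converge to
$s$ and $Z(s)$ has pure codimension $m$ in an open set $U$, then
\begin{equation}\label{e:cont}
[s^t_1,\ldots,s^t_m]\longrightarrow[s_1,\ldots,s_m]\quad\text{weakly on }U.
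\end{equation}
The second is the Crofton formula \cite[\S2]{SZ08}. For
$1\leqslant j\leqslant m$, let $\Phi_j$ be the projective embedding given
by a basis of $H^0(X,L^k)$, and let $\tau_j$ be the linear combination of
this basis with independent standard complex Gaussian coefficients. If
the $\tau_j$ are independent, then
\begin{equation}\label{e:crofton}
\Phi_1^*\omega_{\FS}\wedge\ldots\wedge\Phi_m^*\omega_{\FS}
=\mathbb{E}\,[\tau_1,\ldots,\tau_m].
\end{equation}
We also use the following consequence of
\cite[Theorems 0.1 and 0.4]{CLMM}.

\begin{thm}\label{T:CLMM}
Let $(L_p,h_p)$ be smooth Hermitian holomorphic line bundles on $X$ with
$A_p^{-1}c_1(L_p,h_p)=\gamma+O(A_p^{-a})$ in the $\cC^\infty$-topology,
where $\gamma$ is K\"ahler, $a>0$ and $A_p\to\infty$. Then
$A_p^{-n}P_p\to\gamma^n/\vartheta^n$ uniformly. Moreover, there exist $C$
and $p_0$ such that, for $b>0$, $1\leqslant m\leqslant n$ and $p>p_0$,
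the tuples $s\in(\P H^0(X,L_p))^m$ outside a set of
$\sigma_{p,m}$-measure at most $CA_p^{-b}$ are proper and satisfy
\[
\Big|\Big\langle\frac{[s_1,\ldots,s_m]}{A_p^m}-\gamma^m,\phi\Big\rangle\Big|
\leqslant C\Big((b+1)\frac{\log A_p}{A_p}+A_p^{-a}\Big)\|\phi\|_{\cC^2}
\]
for all $(n-m,n-m)$-forms $\phi$ of class $\cC^2$.
\end{thm}

\begin{prop}\label{P:flags}
The set $\cP(L)$ is the weak closure of the set of tuples
$(\langle s\rangle_1,\ldots,\langle s\rangle_n)$, where $s$ runs over the
proper $n$-tuples. Consequently $\cP_m(L)$ is the weak closure of the
cycles $\langle s\rangle_m$.
\end{prop}

\begin{proof}
Let $\gamma=c_1(L,h)$ be a K\"ahler form, and apply Theorem \ref{T:CLMM}
to $(L^p,h^p)$ with $b=1$. For $p$ large there is a proper $n$-tuple
$s^p$ whose first $m$ entries avoid the exceptional set for each $m$.
Then $\langle s^p\rangle_m\to\gamma^m$ for all $m$, which proves one
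inclusion.

Conversely, let $s$ be a proper $n$-tuple in $H^0(X,L^k)$, with $L^k$
very ample. Its entries are linearly independent, so we can complete them
to a basis $s_1,\ldots,s_d$. For $t>0$ set
\[
\Phi_t=[s_1:ts_2:\ldots:t^{d-1}s_d],\qquad
\gamma_t=k^{-1}\Phi_t^*\omega_{\FS}\in c_1(L).
\]
The form $\gamma_t$ is K\"ahler. By \eqref{e:crofton},
$k^m\gamma_t^m=\mathbb{E}\,[\tau_1^t,\ldots,\tau_m^t]$, where
$\tau_j^t=\sum_la_{jl}t^{l-1}s_l$ and the $a_{jl}$ are Gaussian. Almost
surely the matrix $(a_{jl})_{j,l\leqslant m}$ is invertible. The span of
$\tau_1^t,\ldots,\tau_m^t$ then has a basis
\[
s_j+\sum_{l>m}c_{jl}\,t^{\,l-j}s_l,\qquad1\leqslant j\leqslant m,
\]
with $c_{jl}$ independent of $t$. By \eqref{e:cont},
$[\tau_1^t,\ldots,\tau_m^t]\to[s_1,\ldots,s_m]$ as $t\to0$. All these
cycles have the same mass, so dominated convergence gives
$\gamma_t^m\to\langle s\rangle_m$ for every $m$.

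The last assertion follows because, by compactness, $\cP_m(L)$ is the
projection of $\cP(L)$ to the $m$-th factor.
\end{proof}

\section{Convexity and independence}\label{s2}

This section contains the proof of Theorem \ref{T:main}. We first treat
the class of an ample line bundle $L$.

\subsection{Convexity}

\begin{prop}\label{P:convex}
The set $\cP_m(L)$ is convex and contains
$\gamma_1\wedge\ldots\wedge\gamma_m$ for all K\"ahler forms
$\gamma_1,\ldots,\gamma_m\in c_1(L)$.
\end{prop}

\begin{proof}
The case $m=1$ is clear, so let $m\geqslant2$. Since $\cP_m(L)$ is closed,
Proposition \ref{P:flags} reduces convexity to showing that
\begin{equation}\label{e:mid}
\tfrac12\big(\langle s\rangle_m+\langle\tau\rangle_m\big)\in\cP_m(L)
\end{equation}
for proper $m$-tuples $s,\tau$ in $H^0(X,L^k)$, with $L^k$ very ample. By
\eqref{e:cont} we may take $\tau$ general. Then $\tau_1$ does not vanish
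identically on any component of $Z(s)$, and $s_1$ does not vanish
identically on any component of $Z(\tau)$.

For an integer $\nu\geqslant1$ consider the sections
\begin{equation}\label{e:liaison}
F_1=s_1\tau_1,\qquad F_j=\tau_1s_j^\nu+s_1\tau_j^\nu,\quad2\leqslant j\leqslant m,
\end{equation}
of degrees $2k$ and $(\nu+1)k$ respectively. They generate the ideal
$(s_1,s_2^\nu,\ldots,s_m^\nu)$ on $\{\tau_1\neq0\}$, and the ideal
$(\tau_1,\tau_2^\nu,\ldots,\tau_m^\nu)$ on $\{s_1\neq0\}$. Hence, on
$U=X\setminus Z(s_1,\tau_1)$, their zero set has pure codimension $m$ and
\[
[F_1,\ldots,F_m]=\nu^{m-1}\big([s_1,\ldots,s_m]+[\tau_1,\ldots,\tau_m]\big).
\]
The tuple $F$ need not be proper on $X$. We approximate it by proper
tuples $F^t$ of the same degrees, and let $R_\nu\in\cP_m(L)$ be a cluster
value of $\langle F^t\rangle_m$. By \eqref{e:cont},
\begin{equation}\label{e:Rnu}
R_\nu\geqslant\Big(\frac{\nu}{\nu+1}\Big)^{m-1}\,
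\frac{\langle s\rangle_m+\langle\tau\rangle_m}{2}
\end{equation}
holds on $U$. By the choice of $\tau$, the right-hand side has no mass on
$X\setminus U$. As $R_\nu$ is positive, \eqref{e:Rnu} holds on $X$. The
currents $R_\nu$, $\langle s\rangle_m$ and $\langle\tau\rangle_m$ have the
same mass. Letting $\nu\to\infty$ and using \eqref{e:mass}, we obtain
\eqref{e:mid}.

By Tian's theorem \cite{T90}, each $\gamma_j$ is the uniform limit of
forms $k^{-1}\Phi_{j,k}^*\omega_{\FS}$, where $\Phi_{j,k}$ is the
embedding given by a suitable basis of $H^0(X,L^k)$. By
\eqref{e:crofton}, the product of these $m$ forms is an average of cycles
$\langle\tau\rangle_m$. It therefore lies in the compact convex set
$\cP_m(L)$, and so does its limit $\gamma_1\wedge\ldots\wedge\gamma_m$.
\end{proof}

\subsection{Independence}
The following proposition allows us to splice two limits at any
codimension.

\begin{prop}\label{P:splice}
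If $T,T'\in\cP(L)$ and $1\leqslant m<n$, then
\[
(T_1,\ldots,T_m,T'_{m+1},\ldots,T'_n)\in\cP(L).
\]
\end{prop}

\begin{proof}
By Proposition \ref{P:flags} we may assume that $T_j=\langle s\rangle_j$
and $T_j'=\langle\tau\rangle_j$, where $s,\tau$ are proper $n$-tuples in
$H^0(X,L^k)$ and $L^k$ is very ample. By \eqref{e:cont} we may also assume
that $\tau_{m+1}$ does not vanish identically on any component of
$Z(s_1,\ldots,s_j)$, for $j\leqslant m$. For an integer $\nu\geqslant1$
and $t\neq0$ we define
\begin{equation}\label{e:splice}
F_j^t=\tau_{m+1}s_j^\nu+t\,\tau_j^{\nu+1}\quad(j\leqslant m),\qquad
F_j^t=\tau_j\quad(j>m).
\end{equation}

For $j>m$, the sections $F_1^t,\ldots,F_j^t$ generate the ideal
\[
(\tau_1^{\nu+1},\ldots,\tau_m^{\nu+1},\tau_{m+1},\ldots,\tau_j).
\]
Thus $F^t$ is a proper $n$-tuple, and
$\langle F^t\rangle_j=\langle\tau\rangle_j$ for all $j>m$ and all
$t\neq0$.

For $j\leqslant m$ we work on $U=\{\tau_{m+1}\neq0\}$. There
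$F_1^0,\ldots,F_j^0$ generate the ideal $(s_1^\nu,\ldots,s_j^\nu)$, so
\eqref{e:cont} gives
\[
[F_1^t,\ldots,F_j^t]\longrightarrow\nu^j[s_1,\ldots,s_j]\quad
\text{on $U$, as }t\to0.
\]
Let $R^\nu\in\cP(L)$ be a cluster value of
$(\langle F^t\rangle_1,\ldots,\langle F^t\rangle_n)$ as $t\to0$. The cycle
$\langle s\rangle_j$ has no mass outside $U$. Therefore, on $X$,
\[
R^\nu_j\geqslant\Big(\frac{\nu}{\nu+1}\Big)^j\langle s\rangle_j
\quad(j\leqslant m),\qquad
R_j^\nu=\langle\tau\rangle_j\quad(j>m).
\]
Since $\|R_j^\nu\|=\|\langle s\rangle_j\|$, we infer from \eqref{e:mass}
that $R_j^\nu\to\langle s\rangle_j$ as $\nu\to\infty$, for
$j\leqslant m$. The set $\cP(L)$ is closed, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Assume first that $\alpha=c_1(L)$, and let $T_m\in\cP_m(L)$ for
$1\leqslant m\leqslant n$. Each $T_m$ is the $m$-th component of some
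$T^{(m)}\in\cP(L)$. If an element of $\cP(L)$ begins with
$T_1,\ldots,T_m$, then Proposition \ref{P:splice}, applied to this element
and $T^{(m+1)}$, gives one which begins with $T_1,\ldots,T_{m+1}$. By
induction $(T_1,\ldots,T_n)\in\cP(L)$. The other inclusion in \eqref{0.2}
is obvious. Together with Proposition \ref{P:convex} and homogeneity, this
proves the theorem for rational classes.

Now let $\alpha$ be any ample class. The sets \eqref{0.1} are closed, so
it suffices to prove that
\[
(\gamma_1,\gamma_2^2,\ldots,\gamma_n^n)\in\cP(\alpha),\qquad
\tfrac12(\gamma_1^m+\gamma_2^m)\in\cP_m(\alpha),\qquad
\gamma_1\wedge\ldots\wedge\gamma_m\in\cP_m(\alpha),
\]
for all K\"ahler forms $\gamma_1,\ldots,\gamma_n\in\alpha$. Choose
rational ample classes $\alpha_i\to\alpha$. We approximate the $\gamma_j$
by K\"ahler forms in $\alpha_i$ using Lemma \ref{L:class} (i), apply the
rational case, and pass to the limit using Lemma \ref{L:class} (ii).
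\end{proof}

\section{Smooth forms and algebraic cycles as limits}\label{s3}

We prove here the three assertions of Theorem \ref{T:size}.

\subsection{A neighborhood of $\omega^m$}

\begin{proof}[Proof of Theorem \ref{T:size} (i)]
For $m=1$ a small perturbation of $\omega$ is K\"ahler, so let
$m\geqslant2$. By the $\partial\overline\partial$-lemma and the Schauder
estimates for the Green operator of $\omega$, there is a smooth real
$(m-1,m-1)$-form $U$ with
\begin{equation}\label{e:U}
S=\omega^m+dd^cU,\qquad\|U\|_{\cC^2}\leqslant C\|S-\omega^m\|_{\cC^1}.
\end{equation}
Here and below $C$ is independent of $S$.

At each point, the real $(m-1,m-1)$-forms are spanned by products of real
$(1,1)$-forms. On a coordinate ball, every real $(1,1)$-form with constant
coefficients is $dd^c$ of a quadratic function. Using cut-off functions
and a partition of unity, we obtain smooth real functions $\varphi_{ij}$
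on $X$, $1\leqslant i\leqslant M$, $1\leqslant j\leqslant m-1$, which do
not depend on $U$, and smooth real functions $u_i$ such that
\begin{equation}\label{e:dec}
U=\sum_{i=1}^Mu_i\,dd^c\varphi_{i1}\wedge\ldots\wedge dd^c\varphi_{i,m-1},
\qquad\|u_i\|_{\cC^2}\leqslant C\|U\|_{\cC^2}.
\end{equation}
After multiplying the $\varphi_{ij}$ by a small constant, which only
changes $C$, we have $\omega\pm dd^c\varphi_{ij}>0$. If $\var$ is small,
\eqref{e:U} and \eqref{e:dec} also give $\omega\pm M\,dd^cu_i>0$.

For $e=(e_1,\ldots,e_{m-1})\in\{\pm1\}^{m-1}$, Theorem \ref{T:main} shows
that $\cP_m(\alpha)$ contains
\[
S_{i,e}=\big(\omega+Me_1\cdots e_{m-1}\,dd^cu_i\big)\wedge
\bigwedge_{j=1}^{m-1}\big(\omega+e_j\,dd^c\varphi_{ij}\big).
\]
When we expand this product and average over $e$, only two terms survive:
\[
\frac{1}{2^{m-1}}\sum_eS_{i,e}
=\omega^m+M\,dd^cu_i\wedge dd^c\varphi_{i1}\wedge\ldots\wedge
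dd^c\varphi_{i,m-1}.
\]
Averaging over $i$ gives $\omega^m+dd^cU=S$. Hence $S\in\cP_m(\alpha)$ by
convexity.
\end{proof}

\subsection{Cycles in projective space}

\begin{prop}\label{P:cone}
Let $W\subset\P^N$ be an irreducible subvariety of codimension
$m\geqslant1$, and let $0<\var<1$. There exist a proper tuple of
homogeneous polynomials $F_1,\ldots,F_m$ and an integer $\nu$ such that
\begin{equation}\label{e:stci}
[F_1,\ldots,F_m]\geqslant\nu[W],\qquad
\nu\deg W\geqslant(1-\var)\prod_{j=1}^m\deg F_j.
\end{equation}
\end{prop}

\begin{proof}
We argue by induction on $m$, the case $m=1$ being trivial. Let
$m\geqslant2$. The projection from a general point $v\notin W$ is a finite
birational map from $W$ onto a subvariety $\overline W\subset\P^{N-1}$.
Choose coordinates in which $v=[0:\ldots:0:1]$ and $x_0$ does not vanish
identically on $\overline W$. Let $Y\subset\P^N$ be the cone over $W$ with
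vertex $v$. It is irreducible of codimension $m-1$, and
$\deg Y=\deg\overline W=\deg W$.

Let $A\subset B$ be the homogeneous coordinate rings of $\overline W$ and
$W$, and let $\xi\in B$ be the class of $x_N$. The ring $B$ is a finite
$A$-module and has the same field of fractions as $A$. Hence there is a
nonzero homogeneous element $g\in A$, of some degree $c$, with
$gB\subset A$. The homogeneous coordinate ring of $Y$ is the polynomial
ring $A[x_N]$. Since $g\xi^i\in A$ for every $i$, we can define
\begin{equation}\label{e:monoid}
G_k=g\,(x_N-\xi)^k=\sum_{i=0}^k(-1)^i\binom ki(g\xi^i)\,x_N^{k-i}\in A[x_N].
\end{equation}
This is a nonzero form of degree $k+c$ on $Y$, where $c$ does not depend
on $k$. As $W$ dominates $\overline W$, the local ring of $Y$ along $W$
contains the function field of $\overline W$. In this local ring
$g/x_0^c$ is a unit and $(x_N-\xi)/x_0$ lies in the maximal ideal. Thus
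$G_k$ vanishes to order at least $k$ along $W$.

By the induction hypothesis there is a proper tuple $F_1,\ldots,F_{m-1}$
with $[F_1,\ldots,F_{m-1}]\geqslant\nu'[Y]$ and
$\nu'\deg Y\geqslant(1-\var/2)\prod_{j<m}\deg F_j$. Take $k$ so large that
$k\geqslant(1-\var/2)(k+c)$ and that the ideal of $Y$ is generated in
degrees at most $k+c$. Let $F_m$ be a general homogeneous polynomial of
degree $k+c$ whose restriction to $Y$ is $G_k$. The other components of
$Z(F_1,\ldots,F_{m-1})$ are not contained in $Y$, so $F_m$ vanishes
identically on none of them. Therefore $(F_1,\ldots,F_m)$ is proper and
\[
[F_1,\ldots,F_m]\geqslant\nu'[Y]\wedge[F_m=0]\geqslant\nu'k\,[W].
\]
Since $(1-\var/2)^2\geqslant1-\var$, we obtain \eqref{e:stci} with
$\nu=\nu'k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:size} (ii)]
By convexity it suffices to prove that $(W\cdot X)/\deg W\in\cP_m(\alpha)$
when $W$ is an irreducible subvariety which meets $X$ properly. Let $F$
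and $\nu$ be given by Proposition \ref{P:cone}. For a general automorphism
$g$ of $\P^N$, the translate $gZ(F)$ meets $X$ properly. The translated
polynomials then restrict to a proper tuple $F^g$ on $X$, and
\eqref{e:stci} gives
\[
\langle F^g\rangle_m\geqslant(1-\var)\,\frac{(gW)\cdot X}{\deg W}\,.
\]
As $g$ tends to the identity, $(gW)\cdot X\to W\cdot X$ by the continuity
of proper intersections \cite[\S12]{Ch89}. So there exists
$R_\var\in\cP_m(\alpha)$ with
$R_\var\geqslant(1-\var)(W\cdot X)/\deg W$. Both $R_\var$ and
$(W\cdot X)/\deg W$ belong to the class $\alpha^m$. We conclude by letting
$\var\to0$ and using \eqref{e:mass}.

For $X=\P^n$ this shows that $\cP_m(\alpha)$ contains the closure of the
effective cycles of degree $1$. The reverse inclusion is contained in
Proposition \ref{P:flags}.
\end{proof}

\subsection{An obstruction}

\begin{proof}[Proof of Theorem \ref{T:size} (iii)]
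Let $C\subset X$ be a smooth connected curve with ample conormal bundle.
We first construct an effective cycle
\begin{equation}\label{e:Z}
Z=\delta\,[C]+Z'\in c_1(L)^{n-1},\qquad\delta>0,\quad
\operatorname{supp}Z'\cap C=\emptyset.
\end{equation}
Since $n\geqslant3$, Chow's moving lemma \cite[\S11.4]{Fu98} shows that
$C$ is rationally equivalent to $D_1-D_2$, where $D_1,D_2$ are effective
integral $1$-cycles disjoint from $C$. Write $D_1=\sum a_i\Gamma_i$, let
$\mathcal J=\prod\mathcal I_{\Gamma_i}^{a_i}$, and choose $k$ such that
$\mathcal J\otimes L^k$ is globally generated. The corresponding linear
system has no base points outside the curves $\Gamma_i$. Hence $n-1$
general members form a proper tuple, whose cycle $V$ satisfies
$V\geqslant D_1$ and is disjoint from $C$. Then
$Z=k^{1-n}(C+D_2+V-D_1)$ satisfies \eqref{e:Z}.

Suppose that $\gamma_i^{n-1}\to Z$ for K\"ahler forms
$\gamma_i\in c_1(L)$. Let $\pi:\widetilde X\to X$ be the blow-up of $C$,
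with exceptional divisor $E$. The manifold $\widetilde X$ is projective
and the forms $\pi^*\gamma_i^{n-1}$ lie in a fixed class. A subsequence
therefore converges to a positive closed current $\widetilde Z$ in
$\pi^*c_1(L)^{n-1}$, with $\pi_*\widetilde Z=Z$. By \eqref{e:Z} we have
$\widetilde Z=\pi^{-1}(Z')+R$, where $R$ is positive, closed and supported
on $E$. Moreover $R\neq0$, because $\pi_*R=\delta[C]$. By Federer's
support theorem, $R$ is the direct image of a positive closed current on
$E$.

The bundle $\cO(-E)|_E$ is ample by hypothesis. So $c_1(\cO(-E))$ contains
a smooth form $\theta$ whose restriction to $E$ is K\"ahler, and
$\int R\wedge\theta>0$. As $\pi^{-1}(Z')$ does not meet $E$, it follows
that
\[
0<\int_{\widetilde X}\widetilde Z\wedge\theta=-\int_E\pi^*c_1(L)^{n-1}.
\]
The right-hand side vanishes since $n-1>\dim\pi(E)=1$. This contradiction
shows that $Z\notin\cP_{n-1}(L)$.
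\end{proof}

\section{Equidistribution with prescribed limits}\label{s4}

We finally combine Theorem \ref{T:main} with Theorem \ref{T:CLMM}. Note
that \eqref{0.3} implies $A_p\to\infty$.

\begin{proof}[Proof of Theorem \ref{T:equi}]
Clearly (ii) implies (iii). Assume (iii). By Proposition \ref{P:flags} and
homogeneity, the $n$ currents on the left-hand side of \eqref{0.4} form an
element of $\cP(A_p^{-1}c_1(L_p))$ for $p$ large. Lemma \ref{L:class} (ii)
then gives $(T_1,\ldots,T_n)\in\cP(\alpha)$, which implies (i).

Assume (i). By Theorem \ref{T:main} there is a single sequence of K\"ahler
forms $\gamma_i\in\alpha$ such that
\begin{equation}\label{e:gi}
\gamma_i^m\longrightarrow T_m\quad\text{as }i\to\infty,\quad m=1,\ldots,n.
\end{equation}
Let $\eta_p$ be the $\vartheta$-harmonic representative of
$A_p^{-1}c_1(L_p)-\alpha$. By \eqref{0.3}, $\eta_p=O(A_p^{-a})$ in the
$\cC^\infty$-topology. The $\partial\overline\partial$-lemma provides
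smooth metrics $h_{p,i}$ on $L_p$ with
\[
c_1(L_p,h_{p,i})=A_p(\gamma_i+\eta_p).
\]
For each fixed $i$ we apply Theorem \ref{T:CLMM} to the sequence
$(L_p,h_{p,i})$, with $b=\beta+1$. We obtain integers $p_1<p_2<\ldots$
such that, for $p\geqslant p_i$, the metric $h_{p,i}$ has the following
properties:

\smallskip

(a) It is positively curved, and its Bergman kernel function satisfies
$|A_p^{-n}P_p-\gamma_i^n/\vartheta^n|\leqslant1/i$ on $X$.

\smallskip

(b) Outside a set of $\sigma_{p,n}$-measure at most $A_p^{-\beta}$, the
tuple $(s_{p1},\ldots,s_{pn})$ is proper and satisfies
\[
\Big|\Big\langle\frac{[s_{p1},\ldots,s_{pm}]}{A_p^m}-\gamma_i^m,\phi
\Big\rangle\Big|\leqslant\frac1i\,\|\phi\|_{\cC^2}
\]
for all $m$ and all $(n-m,n-m)$-forms $\phi$ of class $\cC^2$.

\smallskip

In (b) we used that the first $m$ entries are distributed according to
$\sigma_{p,m}$, and that the constant $C=C_i$ of Theorem \ref{T:CLMM}
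satisfies $nC_i\leqslant A_p$ for $p$ large.

Set $h_p=h_{p,i}$ for $p_i\leqslant p<p_{i+1}$, and choose any positively
curved metric for $p<p_1$. By \eqref{0.3} and the Borel-Cantelli lemma,
$\sigma_\infty$-almost every sequence avoids the exceptional sets in (b)
for all large $p$. For such a sequence, (b) and \eqref{e:gi} yield
\eqref{0.4}. Finally, (a) and \eqref{e:gi} give
$A_p^{-n}P_p\,\vartheta^n\to T_n$.
\end{proof}

\begin{thebibliography}{CLMM}

\bibitem[BH17]{BH17} F.~Babaee and J.~Huh, \emph{A tropical approach to a
generalized Hodge conjecture for positive currents}, Duke Math. J.
\textbf{166} (2017), 2749--2813.

\bibitem[BK07]{BK07} Z.~B{\l}ocki and S.~Ko{\l}odziej, \emph{On
regularization of plurisubharmonic functions on manifolds}, Proc. Amer.
Math. Soc. \textbf{135} (2007), 2089--2093.

\bibitem[Ce83]{Ce83} U.~Cegrell, \emph{Discontinuit\'e de l'op\'erateur de
Monge-Amp\`ere complexe}, C. R. Acad. Sci. Paris S\'er. I \textbf{296}
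(1983), 869--871.

\bibitem[Ch89]{Ch89} E.~M.~Chirka, \emph{Complex analytic sets}, Kluwer,
Dordrecht, 1989.

\bibitem[CLMM]{CLMM} D.~Coman, W.~Lu, X.~Ma and G.~Marinescu,
\emph{Bergman kernels and equidistribution for sequences of line bundles
on K\"ahler manifolds}, Adv. Math. \textbf{414} (2023), 108854.

\bibitem[CMN18]{CMN18} D.~Coman, G.~Marinescu and V.-A.~Nguy\^en,
\emph{Approximation and equidistribution results for pseudo-effective line
bundles}, J. Math. Pures Appl. \textbf{115} (2018), 218--236.

\bibitem[De82]{De82} J.-P.~Demailly, \emph{Courants positifs extr\^emaux
et conjecture de Hodge}, Invent. Math. \textbf{69} (1982), 347--374.

\bibitem[De93]{De93} J.-P.~Demailly, \emph{Monge-Amp\`ere operators,
Lelong numbers and intersection theory}, in: Complex analysis and
geometry, Plenum, New York, 1993, 115--193.

\bibitem[DS06]{DS06} T.-C.~Dinh and N.~Sibony, \emph{Distribution des
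valeurs de transformations m\'eromorphes et applications}, Comment. Math.
Helv. \textbf{81} (2006), 221--258.

\bibitem[Fu98]{Fu98} W.~Fulton, \emph{Intersection theory}, 2nd ed.,
Springer, Berlin, 1998.

\bibitem[GM94]{GM94} A.~V.~Geramita and J.~C.~Migliore, \emph{A
generalized liaison addition}, J. Algebra \textbf{163} (1994), 139--164.

\bibitem[Gu99]{Gu99} V.~Guedj, \emph{Approximation of currents on complex
manifolds}, Math. Ann. \textbf{313} (1999), 437--474.

\bibitem[Le83]{Le83} P.~Lelong, \emph{Discontinuit\'e et annulation de
l'op\'erateur de Monge-Amp\`ere complexe}, Lecture Notes in Math.
\textbf{1028}, Springer, Berlin, 1983, 219--224.

\bibitem[Sc82]{Sc82} P.~Schwartau, \emph{Liaison addition and monomial
ideals}, Ph.D. thesis, Brandeis University, 1982.

\bibitem[SZ99]{SZ99} B.~Shiffman and S.~Zelditch, \emph{Distribution of
zeros of random and quantum chaotic sections of positive line bundles},
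Comm. Math. Phys. \textbf{200} (1999), 661--683.

\bibitem[SZ08]{SZ08} B.~Shiffman and S.~Zelditch, \emph{Number variance of
random zeros on complex manifolds}, Geom. Funct. Anal. \textbf{18} (2008),
1422--1475.

\bibitem[T90]{T90} G.~Tian, \emph{On a set of polarized K\"ahler metrics
on algebraic manifolds}, J. Differential Geom. \textbf{32} (1990),
99--130.

\bibitem[Y78]{Y78} S.-T.~Yau, \emph{On the Ricci curvature of a compact
K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure
Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
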